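# Virasoro Symmetry and Its Absence on an Arbitrary Network

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a free massless scalar field on a finite network with arbitrary lengths, velocities, tensions and scale invariant junctions. We find its conformal transformations and their central charge. We then classify the Virasoro algebras which act linearly on the oscillators, whether or not they come from space-time transformations. They correspond to arithmetic progressions in the spectrum, and they exist on every figure eight, including the incommensurate ones. Next we prove that, for almost all lengths, the frequencies outside these progressions are algebraically independent. This answers, in a stronger form, a question of Sarnak on linear independence. It follows that for almost all lengths a network obeying Kirchhoff's law has a Virasoro symmetry, linear or not, if and only if it is a single segment or has an edge returning to its own junction. Assuming Schanuel's conjecture, we show that for every choice of lengths such a symmetry exists if and only if the spectrum contains a progression.

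## 1. Introduction

A network of wires looks like a line everywhere except at its junctions. A massless field on it is therefore conformally invariant along each wire, and how much of this invariance survives is a global question.

Balachandran, Bimonte, Gupta, Marmo, Salomonson, Simoni and Stern [1] studied this question on the figure eight. They found one set of conformal transformations when the travel times around the two loops are commensurate, and none otherwise. They computed the anomaly when the two loops have equal travel times and impedances. Later work described the general scale invariant junction by an orthogonal matrix [2,3,4] and obtained Casimir energies on networks [4].

The frequencies of a network have also been studied for their arithmetic. Kurasov and Sarnak [5] considered Kirchhoff junctions with equal impedances and rationally independent lengths. With three exceptional networks, they proved that the frequencies span an infinite dimensional space over $\mathbb Q$. For algebraic lengths, Schanuel's conjecture gave them infinite transcendence degree (see also [6]). Sarnak asked whether the whole spectrum is linearly independent over $\mathbb Q$ for generic lengths, and Alon records this as a conjecture [7, Section 7]. Generic simplicity is known [8], as is a linear independence theorem for manifolds [9]. We know of no earlier solution for networks.

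In this article we treat all finite networks, and we do not require the Virasoro generators to be geometric, or even quadratic.

Sections 2 and 3 set up the currents and their algebra. In Section 4 we find the conformal transformations and their anomaly (Result A). This is the direct extension of [1], and is what the folding trick [10] would suggest.

In Section 5 we classify all Virasoro algebras acting linearly on the oscillators (Result B). An incommensurate figure eight turns out to have two commuting ones, or three if its impedances are equal.

In Section 6 we prove that generic frequencies are algebraically independent (Result C). The input is Ax's theorem [11]. We use it through the predimension method of Hrushovski, as adapted to powers by Zilber and by Bays, Kirby and Wilkie [12].

In Section 7 we decide when any Virasoro symmetry exists, first for almost all lengths (Result D) and then for all lengths (Result E).

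Appendix A examines the factors of the secular polynomial for Kirchhoff junctions. Appendix B contains the arithmetic needed for Result E.

Results A–D are unconditional. Result E and Appendix B assume Schanuel's conjecture. A proof of it was announced by OpenAI in December 2026, as reported in [13]. We have not checked that proof, and we keep the conjecture as an explicit hypothesis.

## 2. The Junction Conditions and the Secular Polynomial

Consider a connected network with $N$ edges. Edge $e$ has length $\ell_e$, velocity $v_e$ and tension $T_e$. Only the travel time $\tau_e=\ell_e/v_e$ and the impedance $Z_e=T_e/v_e$ matter. In [1] these are $2\pi\kappa_e$ and $\nu_e\kappa_e$. With travel time $x$ as the coordinate, the Lagrangian density is $\frac12Z_e[(\partial_t\chi)^2-(\partial_x\chi)^2]$.

An edge with an orientation is called a bond. The current moving along bond $b$ is $j_b(t-x)=\frac12\sqrt{Z_b}\,(\partial_t-\partial_x)\chi$, where $x$ is measured from the origin of $b$. Scale invariant, energy conserving junctions are given by [2,3,4]

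$$j_b(t)=\sum_{b'}S_{bb'}\,j_{b'}(t-\tau_{b'}).\tag{2.1}$$

Here $S$ is real, orthogonal and independent of $\tau$, and $S_{bb'}=0$ unless $b'$ ends where $b$ begins.

We speak of a *Kirchhoff network* when $\chi$ is continuous and its current is conserved at each junction, as in [1]. The amplitude for passing from the edge end $e'$ to the edge end $e$ at a junction $v$ is then

$$2\sqrt{Z_eZ_{e'}}/Z_v-\delta_{ee'},\tag{2.2}$$

where $Z_v$ is the sum of the impedances of all ends at $v$. A junction of just two ends with equal impedances is transparent. In Kirchhoff networks we erase such junctions, and we leave aside the circle. A *loop* is an edge with both ends at one junction.

The solutions of (2.1) of frequency $k$ are $\psi_b(t)=u_be^{-ikt}$ with $u=S\,{\rm diag}(e^{ik\tau_b})\,u$. They are the eigenfunctions of $i\,d/dt$, which is self-adjoint under (2.1) for the product

$$\langle\psi,\psi'\rangle=\sum_b\int_{-\tau_b}^0\bar\psi_b\,\psi'_b\,dt .$$

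So they are complete, and the frequencies are real. The frequencies are the zeros of [14]

$$f(k)=P(e^{ik\tau_1},\dots,e^{ik\tau_N}),\qquad P(z)=\det\big(1-S\,{\rm diag}(z_b)\big),\tag{2.3}$$

where both bonds of $e$ carry the variable $z_e$. The multiplicity $m(k)\le2N$ equals the order of the zero. This is because the $k$ derivative of the matrix in (2.3), compressed to its kernel, is $-i$ times a positive matrix.

The polynomial $P$ has degree at most two in each variable, and $P(0)=1$. An irreducible factor with two terms, $1-\zeta z^n$, is called a *binomial*. It has $|\zeta|=1$ and contributes an arithmetic progression of frequencies. We write $P^\flat$ for the product of the distinct irreducible factors that are not binomials.

For the figure eight, separating the modes that are odd and even under reversal of both loops gives

$$P=(1-z_1)(1-z_2)\big[1-z_1z_2+\rho\,(z_2-z_1)\big],\qquad \rho=\frac{Z_1-Z_2}{Z_1+Z_2}.\tag{2.4}$$

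The bracket equals $(1+\rho z_2)-z_1(z_2+\rho)$, and is irreducible since $\rho^2\ne1$. It is a binomial only for $\rho=0$.

## 3. Current Algebra and the Sugawara Construction

To a mode $\psi$ of frequency $k\neq0$ we attach the oscillator $a(\psi)=\sqrt2\,\langle\psi,j\rangle$. Then

$$a(\psi)^\dagger=a(\bar\psi),\qquad [a(\psi),a(\psi')^\dagger]=k\langle\psi,\psi'\rangle,\qquad [H,a(\psi)]=-k\,a(\psi),$$

where $H=\,:\!\langle j,j\rangle\!:$. Let $W=\bigoplus_{k\ne0}W_k$ be the span of the oscillators. The Hermitian form $(a,a')=[a,a'^\dagger]$ is definite on $W_k$, with the sign of $k$. Let $\mathcal F$ be the span of the Fock states. We set the zero modes to zero until Section 7.

By a *Virasoro symmetry of frequency* $\omega>0$ we mean operators $L_n=L_{-n}^\dagger$ on the span of the energy eigenstates such that

$$[L_n,L_m]=(n-m)L_{n+m}+\frac c{12}(n^3-n)\delta_{n+m,0},\qquad[H,L_n]=-n\omega L_n,\qquad c>0.\tag{3.1}$$

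The second relation says that $e^{in\omega t}L_n(t)$ is conserved. We call the symmetry *linear* if $[L_n,W]\subset W$.

A *tower* of twist $a\in[0,1)$ is a family $\alpha_r\in W_{\omega r+\mu}$, with $0\neq r\in a+\mathbb Z$ and $\mu$ a constant, such that $(\alpha_r,\alpha_r)=r$. We put $\alpha_0=0$ and $D_n\alpha_r=-r\alpha_{r+n}$.

Take $c$ mutually orthogonal towers $\alpha^i_r$, with twists $a_i$. Suppose that their span $W'$ is closed under $\dagger$, and that

$$D_n(w^\dagger)=-(D_{-n}w)^\dagger\qquad(w\in W').\tag{3.2}$$

Then the twisted Sugawara operators (compare [15])

$$L_n=\frac12\sum_{i,r}:\!\alpha_r^{i\dagger}\alpha^i_{r+n}\!:+\,h\,\delta_{n,0},\qquad h=\frac14\sum_ia_i(1-a_i),\tag{3.3}$$

satisfy (3.1) with central charge $c$.

To check this, expand $w\in W'$ as $\sum(w,\alpha_r^i)\alpha^i_r/r$. The two contractions in $[L_n,w]$ give $\frac12D_nw$ and $-\frac12(D_{-n}w^\dagger)^\dagger$, so $[L_n,w]=D_nw$. The $D_n$ obey the Witt relations, and the $L_n$ commute with the orthogonal complement of $W'$. Hence $[L_n,L_m]-(n-m)L_{n+m}$ commutes with all oscillators and is a number. It vanishes for $n+m\ne0$, since it would change the energy. For $m=-n<0$ it is fixed by

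$$\|L_{-n}|0\rangle\|^2=\frac12\sum_i\sum_{\substack{0<r<n\\ r\in a_i+\mathbb Z}}r(n-r)=\frac c{12}(n^3-n)+2nh.\tag{3.4}$$

## 4. Conformal Symmetry and Its Central Charge

A conformal transformation reparametrizes the argument of each $j_b$ by a smooth function $F_b$. Its charge is

$$Q=\sum_b\int_{t-\tau_b}^tF_b(s)\,j_b(s)^2\,ds,\tag{4.1}$$

and it is a symmetry if $Q$ is conserved for all solutions.

Draw an arrow $b'\to b$ whenever $S_{bb'}\ne0$. The connected pieces of this directed graph will be called blocks. They are strongly connected, since a block triangular orthogonal matrix is block diagonal.

**Result A.** *In a given block, let $\Pi$ be the group generated by the travel times of the closed directed walks. If $\Pi$ is dense in $\mathbb R$, the only conformal symmetry is time translation. If $\Pi=T\mathbb Z$, the charges (4.1) give one Virasoro algebra, with $\omega=2\pi/T$ and*

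$$c=\frac1T\sum_b\tau_b,\qquad h=\frac14\sum_{i=1}^ca_i(1-a_i).\tag{4.2}$$

*Here $b$ runs over the block, and the $\omega a_i$ are its frequencies in $[0,\omega)$, counted with multiplicity. A Kirchhoff network has a single block. If its travel times are commensurate, $T$ is the greatest common divisor of the travel times of all closed walks on the network, and $c=2\sum_e\tau_e/T$.*

The incoming currents at a given time are arbitrary. By (2.1), $dQ/dt=0$ is therefore equivalent to

$$F_b(t)=F_{b'}(t-\tau_{b'})\quad\text{whenever }S_{bb'}\ne0.\tag{4.3}$$

The solutions in a block are $F_b(t)=F(t-\theta_b)$. Here $\theta_b$ is the travel time of a directed walk from a fixed bond to $b$, and $F$ is any $\Pi$-periodic function. If $\Pi$ is dense, $F$ is constant.

Let $\Pi=T\mathbb Z$. Multiplication by $e^{-in\omega(t-\theta_b)}$ is unitary and preserves (2.1). It carries the modes of frequency $k$ onto those of frequency $k+n\omega$. Applied to an orthonormal basis of the modes with $0\le k<\omega$, it produces towers $\alpha=a(\psi)/\sqrt\omega$ which exhaust the block. They obey (3.2), because complex conjugation inverts the multiplier. The charge with $F=e^{in\omega t}$ is then $\omega L_n$, with $L_n$ as in (3.3), up to the constant in $L_0$.

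Each term in the determinant (2.3) of the block is a product over closed walks. That determinant is thus a polynomial in $e^{ikT}$, of degree $\sum_b\tau_b/T$ and with constant term one. The degree counts the towers, which proves (4.2).

At a Kirchhoff junction all off-diagonal amplitudes (2.2) are nonzero. If only two ends meet, the diagonal ones are nonzero too. So (4.3) makes all incoming and outgoing functions at $v$ equal to a single function $F_v$. What remains of (4.3) is $F_v(t)=F_{v'}(t-\tau_e)$, for both orientations of each edge $e=vv'$. This gives the last assertions.

On the figure eight, put $\tau_a=N_aT$ with $N_1,N_2$ coprime. Then $c=2(N_1+N_2)$ for all impedances. For $Z_1=Z_2$, eq. (2.4) gives

$$h=\frac1{24}\sum_{M=N_1,\,N_2,\,N_1+N_2}\Big(M-\frac1M\Big).$$

For $N_1=N_2=1$ we get $c=4$ and $h=1/16$, and (3.4) becomes the anomaly $n(8n^2-5)/24$ of [1]. Note that (4.3) does not require $F$ to be odd, contrary to the remark after eq. (5.8) there.

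## 5. Hidden Virasoro Algebras

The number of arithmetic progressions of step $\omega$ in the spectrum is

$$C(\omega)=\sum_{0\le k<\omega}\ \min_{n\in\mathbb Z}m(k+n\omega).\tag{5.1}$$

**Result B.** *For any network and any $\tau$, every linear Virasoro symmetry of frequency $\omega$ has the form (3.3). Its central charge is an integer $c\le C(\omega)$. The value $c=C(\omega)$ is attained whenever it is positive.*

For the last statement, choose in each progression as many orthogonal towers with $\mu=0$ as its minimal multiplicity allows. Use adjoint towers for $k$ and $-k$. When $a=0$ or $\frac12$, choose $\alpha_r$ for $r>0$ and set $\alpha_{-r}=\alpha_r^\dagger$. Then (3.2) holds and Section 3 applies.

Conversely, given a linear symmetry, define $D_nw=[L_n,w]$. This is a representation of the Witt algebra on $W$. It maps $W_k$ to $W_{k+n\omega}$, and satisfies (3.2) and $(D_nw,w')=(w,D_{-n}w')$.

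The form is definite on each $W_k$, so every graded submodule has an invariant orthogonal complement. Hence $W$ is an orthogonal sum of simple graded submodules $U$. The operator equal to $D_0+k/\omega$ on $U\cap W_k$ is Hermitian and commutes with every $D_n$, so it is a real constant. Thus $U$ is a simple weight module with bounded multiplicities.

Such modules are classified [16]. A nontrivial one has a basis $v_r$, $r\in a+\mathbb Z$, with

$$D_nv_r=-(r+sn)\,v_{r+n}.$$

Either $s\notin\{0,1\}$, or one may take $s=0$ and omit $v_0$ if it occurs. Put $\gamma_r=(v_r,v_r)$. Invariance of the form gives

$$(r+sn)\,\gamma_{r+n}=(r+n-\bar sn)\,\gamma_r.\tag{5.2}$$

If $s\notin\{0,1\}$, letting $n\to\infty$ gives $\gamma_\infty=\gamma_r(1-\bar s)/s$ for every $r$. Then $\gamma_r$ is constant. This is impossible, since it has the sign of the frequency of $v_r$. So $s=0$, and (5.2) makes $\gamma_r$ a positive multiple of $r$. After rescaling, $U$ is a tower.

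Suppose $d$ of these towers lie in the progression $k+\omega\mathbb Z$. Then $m(k+n\omega)\ge d$ for all but finitely many $n$. The points $e^{i(k+n\omega)\tau}$ of the torus are recurrent, and the dimension of a kernel is upper semicontinuous. So the inequality holds for all $n$, and there are at most $C(\omega)$ towers.

Their span is the orthogonal complement of the common kernel of the $D_n$, so it is closed under $\dagger$. The given $L_n$ and those of (3.3) have the same commutators with $W$, and hence differ by numbers. Eq. (3.1) forces these numbers to vanish. This proves Result B.

The number $C(\omega)$ can be computed algebraically. Put $T=2\pi/\omega$ and group the exponents of $f$ modulo $T$:

$$f(k)=\sum_\beta e^{ik\beta}f_\beta(e^{ikT}).\tag{5.3}$$

Under $k\to k+n\omega$ the terms acquire the factors $e^{in\omega\beta}$, and the numbers $e^{i\omega\beta}$ are distinct. By Vandermonde's determinant, $f$ vanishes to order $d$ on all of $k+\omega\mathbb Z$ exactly when every term of (5.3) does so at $k$. Thus $C(\omega)$ is the number of nonzero roots, with multiplicity, of the greatest common divisor of the $f_\beta$.

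Now let the $\tau_e$ be rationally independent, and let $C(\omega)>0$. Each $f_\beta$ then has at least two terms, so $T$ is a rational multiple of $n\cdot\tau$ for a primitive integer vector $n$. Group the monomials of $P$ modulo $\mathbb Zn$. Each group is a union of whole terms of (5.3), so the groups have a common root in the variable $z^n$. Therefore $P$ has a binomial factor in that variable. *For rationally independent $\tau$, the spectrum contains a progression exactly when $P$ has a binomial factor.*

Consider the figure eight with $\tau_1/\tau_2$ irrational. By (2.4), the binomials are $1-e^{ik\sigma}$, where $\sigma=\tau_1$ or $\tau_2$, or also $\tau_1+\tau_2$ if $Z_1=Z_2$. At most one $\sigma$ is commensurate with $T$. By the preceding argument, its cofactor vanishes on no progression with step commensurate with $\omega$. So $C(\omega)=\omega\sigma/2\pi$ if this is an integer for some $\sigma$, and $C(\omega)=0$ otherwise.

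The incommensurate figure eight therefore has two commuting $c=1$ algebras $L_n^\sigma$, and a third when $Z_1=Z_2$. In the latter case they use every oscillator, and

$$H=\sum_\sigma\frac{2\pi}{\sigma}L_0^\sigma .$$

The negative conclusion of [1] for irrational ratios thus holds for geometric symmetries only.

## 6. Independence of the Frequencies

**Result C.** *Fix $S$ and a finitely generated field $K_0\subset\mathbb C$. For all $\tau\in\mathbb R_+^N$ outside a meagre set of measure zero, the positive zeros of $P^\flat(e^{ik\tau})$ are simple. These zeros and $\tau_1,\dots,\tau_N$, taken together, are algebraically independent over $K_0$.*

Appendix A shows that $P=P^\flat$ for every Kirchhoff network without loops, other than the segment. For these networks the entire positive spectrum is generically independent, which answers Sarnak's question. A loop carries a progression, so some exclusion is unavoidable.

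### An algebraic lemma

Let $\mathbb F\subset\Omega$ be algebraically closed fields of characteristic zero. Let $X_0\subset\mathcal E\subset\Omega$ be $\mathbb Q$-subspaces, and let ${\rm Exp}:\mathcal E\to\Omega^*$ be a homomorphism. Suppose that $X_0$ and ${\rm Exp}\,X_0$ lie in $\mathbb F$. For a finite dimensional subspace $X$ of $\mathcal E/X_0$, assume that

$$\delta(X):={\rm trdeg}_{\mathbb F}\,\mathbb F(X,{\rm Exp}\,X)-\dim_{\mathbb Q}X\ \ge0.\tag{6.1}$$

Transcendence degree is submodular, so $\delta(X+Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y)$. Hence sums and intersections of spaces with $\delta=0$ again have $\delta=0$.

A *root* is an element $k\in\Omega^*$, together with $\mathbb Q$-independent $\mu_1,\dots,\mu_d\in\mathbb F$ spanning a $\mathbb Q$-space $M$, such that:

i) $d\ge2$, $kM\subset\mathcal E$ and $kM\cap X_0=0$.

ii) The point $w=({\rm Exp}\,k\mu_1,\dots,{\rm Exp}\,k\mu_d)$ lies on $V=\{R=0\}$. Here $R$ is an irreducible Laurent polynomial over $\mathbb F$ whose exponent differences generate $\mathbb Z^d$.

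By ii), no nontrivial translation of the torus preserves $V$. Such a translation would multiply all monomials of $R$ by the same number.

**Lemma.** *A root $k$ is transcendental over $\mathbb F$, and $w$ is a generic point of $V$ over $\mathbb F(k)$. If roots $k_1,\dots,k_m$ are algebraically dependent over $\mathbb F$, then for some $i\neq j$,*

$$k_i=\varphi k_j+g,\qquad \varphi,g\in\mathbb F,\qquad\varphi M_i=M_j,\qquad gM_i\subset X_0.\tag{6.2}$$

For $X=kM$ the transcendence degree in (6.1) is at most $1+(d-1)$. So equality holds, which gives the first statement and $\delta(kM)=0$.

A nonzero multiple of $R$ has a $d$-dimensional Newton polytope. For a proper subspace $Y\subset kM$, the exponentials of a basis of $Y$ are therefore algebraically independent over $\mathbb F(k)$. It follows that

$$\delta(Y)=1\qquad\text{for }0\ne Y\subsetneq kM.\tag{6.3}$$

Put $X_j=k_jM_j$. If the sum of the $X_j$ is direct modulo $X_0$, then (6.1) gives

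$${\rm trdeg}_{\mathbb F}\,\mathbb F(k_1,\dots,k_m)\ge\sum_jd_j-\sum_j(d_j-1)=m .$$

In that case the $k_j$ are independent, and so are the pairs $(k_j,w_j)$.

Otherwise, after discarding some roots, we may assume that $X=X_1\oplus\dots\oplus X_{m-1}$ is direct and meets $X_m$ nontrivially. The intersection has $\delta=0$, so (6.3) gives $X_m\subset X$. Thus for each $\mu\in M_m$,

$$k_m\mu=\sum_{j<m}k_j\pi_j(\mu)+x(\mu),\qquad\pi_j(\mu)\in M_j,\quad x(\mu)\in X_0 .$$

The elements $1,k_1,\dots,k_{m-1}$ are linearly independent over $\mathbb F$. So $\varphi_j=\pi_j(\mu)/\mu$ and $g=x(\mu)/\mu$ do not depend on $\mu\neq0$, and $k_m=\sum_j\varphi_jk_j+g$.

Let $\mu_a$ be the chosen basis of $M_m$. Put $y_j=({\rm Exp}\,k_j\varphi_j\mu_a)_a$ and $y_0=({\rm Exp}\,g\mu_a)_a$, so that $w_m=y_0y_1\cdots y_{m-1}$. Let $V'_j$ be the Zariski closure of $y_j$ over $\mathbb F$. If $\varphi_j\ne0$, the space $k_j\varphi_jM_m\subset X_j$ has dimension $d_m$, and so $\dim V_j'\ge d_m-1\ge1$. The $y_j$ are independent over $\mathbb F$, and therefore

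$$y_0\,V'_1\cdots V'_{m-1}\subset V_m .$$

Suppose that $\varphi_1$ and $\varphi_2$ are both nonzero. Moving a point in $V_2'$, we find infinitely many $y$ with $yV_1'\subset V_m$, and hence $yV_1'=V_m$. Then $V_m$ is preserved by a nontrivial translation, which is impossible.

Since $k_m\notin\mathbb F$, exactly one $\varphi_j$ is nonzero. So $X_m\subset X_j$, and (6.3) gives equality. This proves (6.2).

### The frequencies as functions of the travel times

Let $k_1(\tau),\dots,k_m(\tau)$ be distinct positive simple zeros of $P^\flat(e^{ik\tau})$, continued holomorphically to a small complex ball. They are homogeneous of degree $-1$. We show that they are algebraically independent over $\mathbb C(\tau)$.

Take for $\Omega$ an algebraic closure of the field of meromorphic functions on the ball, and for $\mathbb F$ the algebraic closure of $\mathbb C(\tau)$ in it. Let $\mathcal E$ consist of the holomorphic functions homogeneous of degree zero. Put $X_0=\mathbb C$ and ${\rm Exp}\,x=e^{ix}$.

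Ax's theorem [11] states that holomorphic functions $y_1,\dots,y_n$ which are $\mathbb Q$-independent modulo constants satisfy

$${\rm trdeg}_{\mathbb C}\,\mathbb C(y,e^y)\ge n+{\rm rank}\,(\partial y/\partial\tau).$$

Apply it to the $i\tau_e$ together with a basis of $iX$. These are independent modulo constants by homogeneity. The right side is $\dim X+2N$, while $\tau$ and $e^{i\tau}$ contribute at most $2N$ to the left side. This proves (6.1).

Each $k_j$ annihilates an irreducible factor $P_j$ of $P^\flat$. Let $n_1,\dots,n_d$ be a basis of the lattice generated by the exponent differences of $P_j$, and put $\mu_a=n_a\cdot\tau$. Here $d\ge2$, since an irreducible polynomial with collinear exponents and nonzero constant term is a binomial.

The map $\tau\mapsto k_j(\tau)\tau$ has rank $N-1$. Its image thus fills an open piece of the hypersurface $P_j(e^{ix})=0$. If some $k_j\,n\cdot\tau$ with $n\neq0$ were constant, $P_j$ would divide $z^n-{\rm const}$, contrary to $d\geq2$. So each $k_j$ is a root.

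Suppose that (6.2) holds. Multiplication by $g$ turns two independent linear forms into constants, so $g=0$. Multiplication by $\varphi$ turns them into rational linear forms, so $\varphi\in\mathbb Q$ by unique factorization. Hence $M_i=M_j$ and $k_i=(p/q)k_j$, with $p,q$ positive integers. We show that $p=q$, which contradicts $k_i\ne k_j$.

**Case a.** $P_i=P_j$.

The points $w_i$ and $w_j$ are generic on the same $V$, and $w_i^q=w_j^p$. So $V$ has the same image under the $p$-th and $q$-th power maps. Let $R'$ be the irreducible equation of this image.

The power map is a local isomorphism. Therefore $R'(w^p)$ is, up to a monomial, the product of the $p^d$ distinct translates $R(\zeta w)$ with $\zeta_a^p=1$. The Newton polytope of $R'$ is thus $p^{d-1}$ times that of $R$. It is also $q^{d-1}$ times that of $R$, so $p=q$.

**Case b.** $P_i\ne P_j$.

Since $M_i=M_j$, the two factors contain the same variables. Their product divides $P$, so each has degree one in these variables. Pick one such variable $z_e$, and write the two equations as $z_e=G_i(z')$ and $z_e=G_j(z')$.

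The numerator and denominator of each $G$ are coprime and squarefree, and are not both monomials. So each $G$ has a zero or a pole in the torus, and all its divisors there are simple. Eliminating $x_e$ from $x=k_j\tau$ gives

$$G_j(e^{ix'})^p=G_i(e^{ipx'/q})^q .$$

This holds on an open set of $x'$, and hence on all of $\mathbb C^{N-1}$. Comparing orders along a divisor gives $p=q$.

### From functions to numbers

The polynomial $P^\flat$ is squarefree, so its singular set has complex dimension at most $N-2$. The real $x$ for which $e^{ix}$ is singular therefore lie in countably many analytic manifolds of dimension at most $N-2$. The lines joining these points to the origin fill a meagre null set, which we discard. (Compare [7,8].)

For any other $\tau$, some $\tau_e$ derivative of $P^\flat(e^{ik\tau})$ is nonzero at each zero $k_0\ne0$. If that zero had order $p\ge2$, the equation would read locally $\Delta\tau_e=\gamma(k-k_0)^p+\cdots$ with $\gamma\ne0$. A real $\Delta\tau_e$ of suitable sign would then give a nonreal frequency. So the zeros are simple.

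For each $m$, the tuples $(\tau,k_1<\dots<k_m)$ of positive simple zeros form a manifold. It is covered by countably many graphs of analytic functions over balls. On each graph, a nonzero polynomial over $K_0$ in $\tau$ and the $k_j$ is a nonzero analytic function of $\tau$, by what we have just proved. Its zero set is nowhere dense and null. There are only countably many such polynomials, and Result C follows.

## 7. Absence of Virasoro Symmetry in Quantum Theory

We now drop the assumption of linearity and allow zero modes. The space of states is $\mathcal F\otimes\mathcal H_0$, and the ground state energy is zero. We assume two things about $\mathcal H_0$. Its energies lie in $K_0(\tau)$, for a finitely generated field $K_0$ independent of $\tau$. The number of its states below energy $E$ is bounded by a polynomial in $E$.

The phase field of [1] on a Kirchhoff network has these properties, with $K_0=\mathbb Q(\pi,Z_1,\dots,Z_N)$. Its charge $q\in\mathbb Z$ costs energy $q^2/(2\sum_eZ_e\tau_e)$. Its winding energy is the minimum of $\frac12\sum_eZ_e(\Delta_e\chi)^2/\tau_e$ over the junction values. This is a positive definite quadratic form in the winding numbers, with coefficients in $K_0(\tau)$.

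**Result D.** *For $\tau$ outside the exceptional set of Result C, a Virasoro symmetry exists if and only if $P$ has a binomial factor. For a Kirchhoff network, this happens if and only if it has a loop or is a segment.*

**Result E.** *Assume Schanuel's conjecture. For every network and every $\tau$, a Virasoro symmetry exists if and only if the spectrum contains an arithmetic progression. In particular, the criteria of Result D hold for all rationally independent $\tau$.*

Existence follows in both cases from Result B, and the Kirchhoff criterion is proved in Appendix A. The last sentence of Result E follows from Section 5. We prove the converse statements by contradiction.

Suppose that (3.1) holds. The lowest eigenspace of $H$ contains an eigenvector of $L_0$. This vector is annihilated by $L_n$ for $n>0$, and its eigenvalue $h$ is nonnegative. Choose an integer $q\ge2$ with $qc>1$. The operators

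$$L_n'=\frac1qL_{qn}+\frac c{24}\Big(q-\frac1q\Big)\delta_{n,0}$$

form a Virasoro algebra of central charge $qc>1$, and our vector has positive weight for it. By the Kac determinant, such a Verma module is irreducible [15]. The energy $nq\omega$ therefore has multiplicity at least the number of partitions of $n$, which grows faster than any power of $n$.

The states built from a fixed finite set of frequencies and from $\mathcal H_0$ are only polynomially many below a given energy. So it suffices to show that the states with energies $nq\omega$ use only finitely many frequencies in all.

For Result D, suppose that $P$ has no binomial factor. Since $q\omega$ is an energy, it lies in $K_0(\tau,k_1,\dots,k_s)$ for finitely many positive frequencies $k_j$. By Result C, a state whose energy lies in this field has no quanta of any other frequency. This is the required contradiction.

For Result E, suppose that the spectrum contains no progression. Appendix B provides a field $\mathbb F$ containing $K_0$, $\tau$ and $\omega$, and containing only finitely many frequencies. The other frequencies fall into classes under the relation $k'=\varphi k+g$, with $\varphi,g\in\mathbb F$. Representatives of distinct classes are algebraically independent over $\mathbb F$. Only finitely many pairs $(\varphi,g)$ occur, and they are real. In particular each class is finite.

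Two positive frequencies related with $\varphi<0$ satisfy $k'+|\varphi|k=g$, and so are bounded. Only finitely many classes contain such a pair. In any other class, choose a positive representative. The quanta in that class contribute to the energy an element of $\mathbb F$ plus a positive multiple of the representative, unless there are none. So a state with energy in $\mathbb F$ has no quanta in these classes. Again only finitely many frequencies are available, and we have a contradiction.

For a Kirchhoff network without loops, other than the segment, Result C says more. For almost all $\tau$, all Fock states have different energies. Every operator on $\mathcal F$ that commutes with $H$ is then a function of $H$.

## Appendix A. Factors of the Secular Polynomial

We show that a Kirchhoff network has a binomial factor exactly when it has a loop or is a segment, and that otherwise $P=P^\flat$. For equal impedances the binomial factors were found in [5]. Here the impedances are arbitrary.

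A segment has $P=1-z^2$. On a loop $e$, opposite amplitudes on the two bonds solve (2.1) whenever $z_e=1$. So $1-z_e$ divides $P$.

Now let there be no loops. Let $Q$ be a nonconstant factor of $P$, and let $E$ be the set of edges whose variables occur in $Q$. Choose $e\in E$ of least impedance. Let $\rho,\rho'$ be the reflection amplitudes (2.2) at its two ends.

We claim that $\rho\rho'\ne0$. If reflection vanishes at an end $v$, then $Z_e$ is the sum of the other impedances at $v$. There are at least two others, since $v$ is not transparent. Each is smaller than $Z_e$, so none of those edges is in $E$.

Set the variables outside $E$ to zero. This replaces $P$ by a principal minor $P_E\ne0$, which is still divisible by $Q$. In the corresponding submatrix of $S$, the bond leaving $v$ along $e$ has a zero row, and the bond arriving at $v$ along $e$ has a zero column. So $P_E$ does not depend on $z_e$. But $Q$ does, and this proves the claim.

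Next set all variables except $z_e$ to zero. Then $P$ becomes $1-\rho\rho'z_e^2$, which has the full degree two. So $Q$ remains nonconstant under this substitution. The two roots are distinct, and hence $Q^2$ does not divide $P$.

If $Q$ were a binomial $1-\zeta z^n$, it could involve only $z_e$. Its root would lie on the unit circle, giving $|\rho\rho'|=1$. By (2.2), both ends of $e$ would then be free ends, and the network would be a segment.

## Appendix B. Arbitrary Travel Times

Here we assume Schanuel's conjecture: for every finite dimensional $\mathbb Q$-subspace $X\subset\mathbb C$,

$${\rm trdeg}_{\mathbb Q}\,\mathbb Q(X,e^{iX})-\dim X\ge0.\tag{B.1}$$

We also use two theorems, whose combination with (B.1) follows [5,19].

i) Ritt [17]: up to a unit $Ae^{ik\lambda}$, an exponential sum with real exponents is a finite product of binomials and of sums that are irreducible in the ring of such sums. The exponent differences of an irreducible sum span a $\mathbb Q$-space of dimension at least two.

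ii) Evertse, Schlickewei and Schmidt [18]: for a subgroup $\Gamma\subset\mathbb C^*$ of finite rank, an equation $\sum_jA_jy_j=1$ has only finitely many solutions $y_j\in\Gamma$ with no vanishing subsum.

Let $f_1,\dots,f_s$ be the irreducible factors of $f$, each normalized to have $0$ as an exponent. Let $M_j$ be the $\mathbb Q$-span of the exponents of $f_j$. No $f_j$ vanishes on a progression, since by (5.3) it would then be divisible by a binomial. If the spectrum has no progression, the $f_j$ account for all frequencies.

Consider the finite dimensional spaces containing $\tau$, $\omega$, generators of $K_0$, and the coefficients and exponents of the $f_j$. Let $X_0$ be one of them for which (B.1) is least, and let $\mathbb F$ be the algebraic closure of $\mathbb Q(X_0,e^{iX_0})$. By minimality, (6.1) holds with $\Omega=\mathcal E=\mathbb C$ and ${\rm Exp}\,x=e^{ix}$.

*Only finitely many zeros of $f_j$ lie in $\mathbb F$.* Let $k$ be such a zero, and put $M'=\{\mu\in M_j:k\mu\in X_0\}$. By (6.1), the numbers $e^{ik\mu}$, for $\mu$ in a basis of a complement of $M'$, are algebraically independent over $\mathbb F$. So in $f_j(k)=0$, the terms in each class of exponents modulo $M'$ cancel separately.

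Split these sums into minimal vanishing subsums. Within a subsum, the ratios $e^{ik(\lambda-\lambda')}$ lie in the finite rank group $e^{iX_0}$. By ii), they belong to a finite set independent of $k$. If two zeros $k\neq k'$ had the same splitting and the same ratios, $f_j$ would vanish on $k+(k'-k)\mathbb Z$. This is impossible, and the claim follows.

*Only finitely many affine relations occur.* Every zero outside $\mathbb F$ is a root in the sense of Section 6. By the Lemma, zeros in distinct classes are algebraically independent. Two zeros $k_i$ of $f_i$ and $k_j$ of $f_j$ in the same class satisfy (6.2), where $\varphi$ and $g$ are necessarily real.

The exponential sum $f_i(\varphi k+g)$ has exponents in $M_j$ and coefficients in $\mathbb F$, and it vanishes at $k_j$. Since $w_j$ is generic and $f_j$ is irreducible, $f_j$ divides this sum. The sum is itself irreducible, so

$$f_i(\varphi k+g)=Ae^{ik\lambda}f_j(k)\qquad\text{for all }k.\tag{B.2}$$

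Comparing the widths of the two sets of exponents fixes $|\varphi|$. For a given $\varphi$, two solutions $g,g'$ would satisfy $e^{i(g-g')(\lambda'-\lambda'')}=1$ for all exponents $\lambda',\lambda''$ of $f_i$. Some of these differences are incommensurate, so $g=g'$. Each pair $i,j$ thus allows at most two pairs $(\varphi,g)$. This completes the input for Result E.

Finally, let $\tau$ be rationally independent and let $P^\flat$ be irreducible, as on the figure eight with $Z_1\ne Z_2$. The $f_j$ then come from the components of the preimage of $P^\flat=0$ under a power map. These components are torsion translates of one another. So the $f_j$ have the same exponents, and their coefficients differ by roots of unity.

Eq. (B.2) now gives $\varphi=\pm1$. For $\varphi=1$, every $e^{ig(\lambda'-\lambda'')}$ is a root of unity, so $g=0$. Orthogonality of $S$ makes $P(1/z)$ a monomial multiple of $P(z)$, so the case $\varphi=-1$ reduces to this one under $k\to-k$. Hence, under Schanuel's conjecture, *all but finitely many of the distinct positive zeros of $P^\flat(e^{ik\tau})$ are algebraically independent.* For these networks this strengthens the infinite transcendence degree obtained in [5], and it does not require the lengths to be algebraic.
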